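\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\HC}{\operatorname{HC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hrel}{\overset{h}{\sim}}
\newcommand{\hess}{H_{\mathrm{ess}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[A short proof for monotone factors]{Maximal entropy for monotone factors\\
of surface diffeomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

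\begin{abstract}
Crovisier, Garc\'ia-Sassi, Lima \& Tal showed that a transitive monotone factor
of a $C^\infty$ surface diffeomorphism, if it has positive entropy, has exactly
one measure of maximal entropy, isomorphic to that of a distinguished homoclinic
class. We give a simpler proof. Its main step, that almost every fibre over a
non-atomic measure with a hyperbolic lift is a point, follows from the stable
manifold theorem by an elementary argument in which periodic orbits and
homoclinic relations play no role. The application to the essential factor of
Garc\'ia-Sassi \& Tal is included.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Collapsing an invariant family of continua turns a surface diffeomorphism into a
homeomorphism which may have less entropy and no smooth structure. The uniqueness
theorem of Buzzi, Crovisier \& Sarig \cite{BCS} for measures of maximal entropy
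therefore says nothing directly about the quotient. Crovisier, Garc\'ia-Sassi,
Lima \& Tal \cite{CGLT} proved that uniqueness nevertheless holds when the
quotient is transitive and has positive entropy.

The heart of their proof is that typical fibres are points. To see this, they
trap the fibres in small quadrilaterals bounded by the invariant manifolds of a
periodic orbit. In this note we show that the periodic orbit is unnecessary. A
non-atomic invariant measure of the factor gives zero mass to the image of
\emph{every} stable or unstable manifold, so any such manifolds can serve as
walls. Once this freedom is available, the walls are found by the intermediate
value theorem.

Surfaces are closed and connected, measures are Borel probabilities, and MME
stands for measure of maximal entropy. A \emph{monotone semiconjugacy} from
$f:S\to S$ to $g:Y\to Y$ is a continuous surjection $\pi:S\to Y$ with connected
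fibres such that $\pi\circ f=g\circ\pi$. An ergodic measure of $f$ is
\emph{hyperbolic} if its two Lyapunov exponents are nonzero and of opposite
signs; by Ruelle's inequality, positive entropy implies this. A measure is
\emph{Bernoulli up to the period $\ell$} if it is isomorphic to a Bernoulli shift
times a cyclic permutation of order $\ell$. Homoclinic classes and the relation
$\hrel$ are recalled in Section~\ref{sec:prelim}.

Suppose that $S$ is orientable of positive genus and that $f$ is isotopic to a
pseudo-Anosov map, possibly relative to a finite invariant set. Garc\'ia-Sassi \&
Tal \cite{GT} collapse the maximal continua whose iterates have uniformly bounded
diameter in the universal cover. They obtain a monotone semiconjugacy
$\pi:S\to S_{\mathrm{ess}}$ to a homeomorphism $g$, the \emph{essential factor}
of $f$.

\begin{mainthm}[\bf The essential factor \cite{CGLT}]\label{thm:A}
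If $f$ as above is a $C^\infty$ diffeomorphism, then its essential factor $g$ has
exactly one MME $\nu^*$, and $\nu^*$ is Bernoulli and fully supported. Exactly
one homoclinic class $\hess=\HC(\cO)$ of $f$ is not mapped onto a periodic orbit,
and the following hold.
\begin{enumerate}[\rm (1)]
\item $\pi(\hess)=S_{\mathrm{ess}}$ and
$\htop(g)=\htop(f|_{\hess})=\sup\{h_\mu(f):\mu\text{ ergodic},\ \mu\hrel\cO\}$.
\item The MME $\mu^*$ of $f|_{\hess}$ is the only invariant lift of $\nu^*$, and
$\pi:(f,\mu^*)\to(g,\nu^*)$ is an isomorphism.
\item For each non-atomic hyperbolic ergodic measure on $\hess$, almost every $x$
satisfies $\pi^{-1}(\pi(x))=\{x\}$.
\end{enumerate}
\end{mainthm}

This is a special case of the main theorem, in which the isotopy class is
arbitrary.

\begin{mainthm}[\bf Transitive monotone factors \cite{CGLT}]\label{thm:B}
Let $\pi:S\to Y$ be a monotone semiconjugacy from a $C^\infty$ surface
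diffeomorphism $f$ to a transitive homeomorphism $g$ of a compact metric space,
with $\htop(g)>0$.
\begin{enumerate}[\rm (1)]
\item Exactly one homoclinic class $H$ of $f$ has positive entropy and infinite
image.
\item For each non-atomic hyperbolic ergodic measure $\mu$ on $H$, we have
$\pi^{-1}(\pi(x))=\{x\}$ for $\mu$-a.e.\ $x$, and $\pi:(f,\mu)\to(g,\pi_*\mu)$
is an isomorphism.
\item $\htop(g)=\htop(f|_H)$. The MME $\mu^*$ of $f|_H$ projects to the only MME
$\nu^*$ of $g$, and is its only invariant lift. Both are Bernoulli up to the
period of $H$.
\item If every nonempty open subset of $Y$ meets the support of an ergodic
measure of $g$ with positive entropy, then $\supp(\nu^*)=\pi(H)=Y$.
\item If $g^n$ is transitive for all $n\ge1$, for instance if $g$ is mixing, then
$H$ has period one and $\nu^*$ is Bernoulli.
\end{enumerate}
\end{mainthm}

The word ``non-atomic'' is missing from \cite[Theorem B(2)]{CGLT}, although the
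proof given there assumes it. It is needed: Smale's derived-from-Anosov
diffeomorphism \cite{Smale} factors onto a toral automorphism with points and
arcs as fibres, and two fixed saddles of its attractor share a fibre.

\subsection{Origins and related results}
Besides the statements, we take from \cite{CGLT} the idea of trapping a connected
fibre between invariant curves, the transitive lift of Lemma~\ref{lem:lift} and
its use, and the passage from Theorem~\ref{thm:B} to Theorem~\ref{thm:A}. Like
that paper, we quote the results of \cite{BCS} on classes with positive entropy
(Theorem~\ref{thm:BCS}), whose proofs we do not revisit. They concern $f$ alone,
and some input of this depth is unavoidable, since the case $\pi=\mathrm{Id}$ of
Theorem~\ref{thm:B} contains the uniqueness theorem of \cite{BCS}.

Small rectangles around typical points were used to study monotone quotients by
de Carvalho \& Paternain \cite[Section 4]{dCP}. They discard countably many
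leaves, so that the remaining points of a Pesin block are accumulated from all
sides, and then apply Katok's closing lemma \cite{Katok}; see also
\cite[Proposition 2.19]{BCS} and \cite[Section 12]{CLP}. Our
Lemma~\ref{lem:boxes} keeps the idea of discarding leaves, but needs neither
accumulation, nor continuity of the leaves, nor closing. It counts rational
frames instead, a device familiar from proofs of Moore's triod theorem
\cite{Moore}. An isomorphism theorem for Handel's semiconjugacy, when $f$ has the
entropy of its pseudo-Anosov model, is due to Carrasco, Rodriguez Hertz,
Rodriguez Hertz \& Ures \cite{CRRU}.

Three results quoted in \cite{CGLT} are no longer invoked. The first is the
covering by $su$-quadrilaterals \cite[Proposition 2.19]{BCS}; with it go the
transfer of the quadrilaterals to a prescribed periodic orbit and the
Borel--Cantelli and recurrence arguments. The second is that every non-atomic
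hyperbolic measure on $\HC(\cO)$, even of zero entropy, is homoclinically related
to $\cO$. (For positive entropy this is \cite[Theorem 2(2)]{BCS}, which rests on
a dynamical Sard theorem.) The third is the cyclic decomposition of a class into
distinct classes of an iterate \cite[Theorem 6.12]{BCS}.

\subsection{Outline of the argument}
Consider the points whose stable and unstable curves cross a given small
parallelogram. Each of them is surrounded by the curves of the others, unless it
lies on a leftmost, rightmost, lowest or highest curve. These exceptions have
measure zero (Section~\ref{sec:prelim}). If the projected measure is non-atomic,
a typical fibre misses the surrounding curves, so it is a point
(Section~\ref{sec:fibres}). This gives all of Theorem~\ref{thm:B} except item
(2), for which the inclination lemma rules out a periodic projection.
Sections~\ref{sec:B} and~\ref{sec:A} deduce the two theorems.

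\section{Hyperbolic measures and boxes}\label{sec:prelim}

In this section and the next, $f$ is a $C^{1+\alpha}$ diffeomorphism of a surface
$S$, and $\pi:S\to Y$ is a monotone semiconjugacy to a homeomorphism $g$ of a
compact metric space. Write
\[
 W^s(x)=\Big\{x'\in S:\limsup_{n\to+\infty}\tfrac1n\log d(f^n(x),f^n(x'))<0\Big\},
\]
and define $W^u(x)$ in the same way with $f^{-1}$. Two stable sets that meet are
equal, and likewise for unstable sets. We use Pesin's stable manifold theorem
\cite{Pesin} and the inclination lemma \cite[Lemma 2.7]{BCS} in the following
form.

\begin{theorem}\label{thm:pesin}
Every hyperbolic ergodic measure $\mu$ has an invariant set $X_\mu$ of full
measure whose points $x$ have the following properties, for both $f$ and
$f^{-1}$.
\begin{enumerate}[\rm (1)]
\item $W^s(x)$ and $W^u(x)$ are injectively immersed $C^1$ lines, transverse at
$x$ and depending measurably on $x$. Each compact arc $\gamma$ of $W^s(x)$
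satisfies $\diam f^n(\gamma)\to0$ as $n\to+\infty$.
\item If a $C^1$ arc $\sigma$ crosses $W^u(x)$ transversally, then each compact
arc of $W^s(x)$ is a $C^1$ limit of arcs contained in backward iterates of
$\sigma$.
\end{enumerate}
\end{theorem}

Two hyperbolic ergodic measures are \emph{homoclinically related},
$\mu_1\hrel\mu_2$, if there are sets $A_i$ with $\mu_i(A_i)>0$ such that
$W^u(x_1)$ and $W^s(x_2)$ have a transverse intersection for all $x_i\in A_i$,
and the same holds with the measures exchanged. This is an equivalence relation
\cite[Proposition 2.11]{BCS}. It applies to saddle periodic orbits through their
invariant measures. The \emph{homoclinic class} $\HC(\cO)$ of a saddle orbit
$\cO$ is the closure of the union of the saddle orbits related to $\cO$, and its
\emph{period} is the greatest common divisor of their periods. It is a transitive
set, contained in $\overline{W^s(\cO)}\cap\overline{W^u(\cO)}$. The next theorem
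will only be used in Sections~\ref{sec:B} and~\ref{sec:A}.

\begin{theorem}[\cite{BCS}]\label{thm:BCS}
Assume that $f$ is $C^\infty$.
\begin{enumerate}[\rm (1)]
\item An ergodic measure $\mu$ with positive entropy is carried by some
homoclinic class. It is carried by $\HC(\cO)$ if and only if $\mu\hrel\cO$.
\item If a homoclinic class $H$ has positive entropy, then $f|_H$ has exactly one
MME $\mu_H$. It is ergodic, has support $H$, and is Bernoulli up to the period of
$H$.
\item Ergodic measures with positive entropy carried by the same transitive
invariant compact set are homoclinically related. Hence, by {\rm(1)}, such a set
contains at most one homoclinic class with positive entropy.
\end{enumerate}
\end{theorem}

See \cite[Theorems 1(1) and 2, and Section 2]{BCS} for (1) and (2). Part (3) is
step (4) of \cite[Section 1.10]{BCS}, proved in Section 6 there.

\begin{lemma}\label{lem:null}
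Let $\mu$ be a hyperbolic ergodic measure. If $\nu=\pi_*\mu$ is non-atomic, then
$\pi(W^s(x))$ and $\pi(W^u(x))$ are $\nu$-null for every $x\in X_\mu$.
\end{lemma}

\begin{proof}
The line $W^s(x)$ is a countable union of compact arcs $\gamma$. The sets
$g^n(\pi(\gamma))=\pi(f^n(\gamma))$ all have the same measure, and their
diameters tend to zero as $n\to+\infty$. Since $Y$ is compact and $\nu$ has no
atoms, that measure is zero. For $W^u(x)$, let $n\to-\infty$.
\end{proof}

\noindent{\sc Frames, walls and boxes:}
Fix a finite smooth atlas of $S$. A \emph{frame} $R$ is a closed parallelogram
with rational vertices in one of the charts, with affine coordinates $(u,v)$
identifying it with $[0,1]^2$. There are countably many frames. A \emph{vertical
wall} in $R$ is a graph $u=a(v)$ and a \emph{horizontal wall} is a graph
$v=b(u)$, where $a,b:[0,1]\to(0,1)$ are $C^1$. Two walls of each kind define a
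\emph{box}
\[
 Q=\{(u,v)\in R:\ a_-(v)<u<a_+(v),\ \ b_-(u)<v<b_+(u)\}.
\]
This set is open in $S$ and its boundary lies in the four walls. Thus \emph{a
connected set that meets $Q$ and misses its walls is contained in $Q$}.

Given $X\subset X_\mu$, we call $Q$ an \emph{$X$-box} if its vertical walls are
arcs of stable manifolds of points of $X$, and its horizontal walls are arcs of
unstable manifolds of points of $X$.

\begin{lemma}\label{lem:boxes}
Let $\mu$ be a non-atomic hyperbolic ergodic measure and let $X\subset X_\mu$
have full measure. Then $\mu$-a.e.\ point lies in $X$-boxes with arbitrarily
small frames.
\end{lemma}

\begin{proof}
Say that $x\in X$ \emph{spans} a frame $R$ if an arc of $W^s(x)$ through $x$ is a
vertical wall $u=a_x(v)$ of $R$, and an arc of $W^u(x)$ through $x$ is a
horizontal wall $v=b_x(u)$. Every $x\in X$ spans arbitrarily small frames: take a
small rhombus centred at $x$ with sides parallel to $T_xW^s(x)$ and $T_xW^u(x)$,
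and approximate it by a rational parallelogram.

Among the points spanning $R$, call $x$ \emph{leftmost} if there is no $x'$ with
$a_{x'}<a_x$ on all of $[0,1]$. If $x$ and $x'$ are both leftmost, then
$a_x-a_{x'}$ vanishes somewhere, so $W^s(x)=W^s(x')$. The leftmost points thus
lie on a single stable manifold, which is $\mu$-null by Lemma~\ref{lem:null} with
$\pi=\mathrm{Id}$. In the same way, the rightmost, lowest and highest points lie
in null sets.

Discard these four sets for every frame. If a remaining point $x$ spans $R$, then
other points spanning $R$ provide walls with $a_-<a_x<a_+$ and $b_-<b_x<b_+$.
They define an $X$-box containing $x$.
\end{proof}

\section{A dichotomy for hyperbolic measures}\label{sec:fibres}

The projection of an ergodic measure is ergodic, so it is either non-atomic or
carried by a periodic orbit. We write $F_x=\pi^{-1}(\pi(x))$.

\begin{theorem}\label{thm:fibres}
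Let $\mu$ be a non-atomic hyperbolic ergodic measure, and let $\nu=\pi_*\mu$.
\begin{enumerate}[\rm (1)]
\item If $\nu$ is non-atomic, then $F_x=\{x\}$ for $\mu$-a.e.\ $x$. Moreover
$\pi:(f,\mu)\to(g,\nu)$ is an isomorphism, and $\mu$ is the only lift of $\nu$.
\item If $\nu$ is carried by a periodic orbit $P$, then $\pi(H)=P$ for every
homoclinic class $H$ carrying $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $\varepsilon>0$. By Lemma~\ref{lem:boxes} and second countability,
countably many $X_\mu$-boxes of diameter less than $\varepsilon$ cover almost
every point. By Lemma~\ref{lem:null}, the union of their walls has $\nu$-null
image. So, for $\mu$-a.e.\ $x$, the connected set $F_x$ meets one of these boxes
and misses its walls, which gives $\diam F_x<\varepsilon$. Hence $F_x=\{x\}$
almost everywhere.

The set of $y\in Y$ with a single preimage is therefore of full measure. It is
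invariant, and it is a $G_\delta$ because $y\mapsto\diam\pi^{-1}(y)$ is upper
semicontinuous. On this set $\pi^{-1}$ is a map, continuous by compactness. Thus
$\pi$ is an isomorphism, and any lift of $\nu$ equals $(\pi^{-1})_*\nu$.

\medskip\noindent
(2) The set $F=\pi^{-1}(P)$ is compact, invariant and of full measure. Suppose
that $H\not\subset F$. Then $H=\HC(\cO)$ for a saddle orbit $\cO$ disjoint from
$F$. By ergodicity, there is a set $X\subset X_\mu\cap F\cap H$ of full measure
such that each of the conditions $W^s(z)\subset F$ and $W^u(z)\subset F$ holds
for all $z\in X$ or for none. Choose $x\in X$ satisfying Lemma~\ref{lem:boxes}.
The fibre $F_x$ has positive measure, so it is not a point. Take an $X$-box
$Q\ni x$ whose frame $R$ is so small that
\[
 R\cap\cO=\emptyset\qquad\text{and}\qquad F_x\not\subset R.
\]

Since $x\in\overline{W^s(\cO)}$, the stable manifold of some $p\in\cO$ meets $Q$.
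As $p\notin R$, it meets a wall of $Q$ at some point $w$. The forward orbit of
$w$ tends to $\cO$, so $w$ lies neither in $F$ nor on the stable manifold of a
point of $F$. The wall is therefore horizontal, and $W^u(z)\not\subset F$ for
some, hence every, $z\in X$.

Now consider a vertical wall of $Q$, contained in $W^s(z)$ with $z\in X$. Since
$F$ is closed, there is a short arc which crosses $W^u(z)$ transversally and
misses $F$. Its backward iterates miss $F$ too. By Theorem~\ref{thm:pesin}(2),
applied to a slight extension of the wall, they contain vertical walls of $R$
arbitrarily close to the given one.

So both vertical walls can be moved off $F$ by an arbitrarily small amount. The
same two steps for $f^{-1}$ do this for the horizontal walls. We obtain a box in
$R$ which contains $x$ and whose walls miss $F\supset F_x$. Hence $F_x\subset R$,
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

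Assume the hypotheses of Theorem~\ref{thm:B}. We need one standard fact from
topological dynamics.

\begin{lemma}\label{lem:lift}
There is a transitive invariant compact set $K\subset S$ that meets every fibre.
\end{lemma}

\begin{proof}
By compactness of the fibres and Zorn's lemma, there is a minimal element $K$
among the invariant compact sets meeting every fibre. The space $Y$ is connected
and is not a point, so it has no isolated points, and transitivity gives $y\in Y$
with $\alpha(y)=\omega(y)=Y$. For $x\in K\cap\pi^{-1}(y)$, the sets
$\alpha(x),\omega(x)\subset K$ project onto $Y$. Both are thus equal to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Let $H$ be any class with positive entropy and infinite image. The ergodic
measure $\pi_*\mu_H$ has infinite support $\pi(H)$, so it is non-atomic. By
Theorem~\ref{thm:fibres}(1), $\mu_H$-a.e.\ point is alone in its fibre and hence
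belongs to $K$. So $H=\supp(\mu_H)\subset K$, and by Theorem~\ref{thm:BCS}(3)
there is at most one such class.

Let $\nu$ be any ergodic measure of $g$ with positive entropy; the variational
principle provides one. As for any factor map between compact systems, $\nu$ has
an ergodic lift $\mu$, and $h_\mu(f)\ge h_\nu(g)>0$. By
Theorem~\ref{thm:BCS}(1), $\mu$ is carried by a homoclinic class. This class has
positive entropy, and its image contains the infinite set $\supp(\nu)$. This
proves (1), and also that
\begin{equation}\label{eq:lift}
 \text{every ergodic $\nu$ with $h_\nu(g)>0$ has an ergodic lift $\mu$ carried by $H$.}
\end{equation}

\noindent
(2) Since $\pi(H)$ is infinite, Theorem~\ref{thm:fibres}(2) shows that $\pi_*\mu$
is non-atomic. Apply Theorem~\ref{thm:fibres}(1).

\medskip\noindent
(3) We saw in (1) that Theorem~\ref{thm:fibres}(1) applies to $\mu^*=\mu_H$. So
$\mu^*$ is the only lift of $\nu^*=\pi_*\mu^*$, the two measures are isomorphic,
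and both are Bernoulli up to the period of $H$. For $\nu$ and $\mu$ as in
\eqref{eq:lift},
\[
 h_\nu(g)\le h_\mu(f)\le h_{\mu^*}(f)=h_{\nu^*}(g),
\]
and the second inequality is strict unless $\mu=\mu^*$. Hence
$\htop(g)=\htop(f|_H)<\infty$ and $\nu^*$ is the only ergodic MME of $g$. By
ergodic decomposition, it is the only MME.

\medskip\noindent
(4) By \eqref{eq:lift}, the closed set $\supp(\nu^*)=\pi(H)$ contains the support
of every ergodic measure of $g$ with positive entropy.

\medskip\noindent
(5) Let $\ell$ be the period of $H$. By (3) applied to $f^\ell$ and $g^\ell$, the
map $g^\ell$ has a single MME, which is ergodic. This measure must be $\nu^*$.
But $(g,\nu^*)$ has a cyclic factor of order $\ell$, on which $g^\ell$ acts as
the identity. So $\ell=1$, and $\nu^*$ is Bernoulli.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We use the same properties of the essential factor as \cite{CGLT}, namely the
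following parts of \cite[Theorems A and B]{GT}: the map $\pi$ is monotone, $g$ is
topologically mixing, and every nonempty open set $U$ contains a horseshoe for
some $g^n$, in particular a compact $g^n$-invariant set with positive entropy.

Take a $g^n$-ergodic measure $\eta$ with positive entropy on that set. Then
$\frac1n\sum_{j=0}^{n-1}g^j_*\eta$ is ergodic for $g$, has positive entropy, and
gives positive mass to $U$. So all five items of Theorem~\ref{thm:B} apply, and
we set $\hess=H$.

Two assertions remain. The formula with the supremum follows from
Theorem~\ref{thm:BCS}(1) and the variational principle. Next, suppose that the
image of a homoclinic class is not a periodic orbit. Being transitive, this image
is infinite. The class is then infinite as well, so it contains a horseshoe
\cite{Smale} and has positive entropy. By Theorem~\ref{thm:B}(1), it equals
$\hess$. \qed

\end{document}
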